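\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\cL}{\mathcal L}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[Spectral Pinching for Self-Shrinkers]
{A Short Proof of the Spectral Pinching Theorem for Self-Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhao proved that a complete properly immersed self-shrinking hypersurface
with Gaussian spectral gap at least \(\lambda>0\) and with \(|A|^2<1+\lambda\)
is a hyperplane or a generalized round cylinder. We give a short, self-contained
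proof. In the nonflat case, one application of the Poincar\'e inequality to
\(H-c|A|\) shows that \(H\) has no zeros and that \(A/H\) is parallel. Besides
the cylinders, this leaves only products over closed curves, and Parseval's
identity rules those out. Neither the classification of mean convex
self-shrinkers nor the Abresch--Langer classification is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, \(X:\Sigma^n\to\R^{n+1}\), \(n\geq1\), is a connected two-sided
immersed hypersurface without boundary, with unit normal \(N\) and induced
measure \(d\mu\). The Euclidean and induced connections are \(\overline\nabla\)
and \(\nabla\), and \(X^T\) is the tangential part of the position vector. The
shape operator is \(AY=-\overline\nabla_YN\), and we set
\[
  H=\operatorname{tr}A,\qquad S=|A|^2,\qquad
  \rho=e^{-|X|^2/2},\qquad d\nu=\rho\,d\mu .
\]
The drift Laplacian \(\cL=\Delta-\nabla_{X^T}\) acts on functions and tensors,
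and is symmetric with respect to \(d\nu\). The equation of a self-shrinker is
\begin{equation}\label{eq:shrinker}
  H+\inner{X}{N}=0 .
\end{equation}
Its basic solutions are the hyperplanes through the origin, where \(S\equiv0\),
and the generalized round cylinders, where \(S\equiv1\). The latter are the
images of
\[
  \Sphere^m(\sqrt m)\times\R^{n-m},\qquad 1\leq m\leq n,
\]
under orthogonal transformations.

Characterizing these examples by a bound on \(S\) is the counterpart of the gap
problems of Simons~\cite{Simons1968} and Chern for minimal hypersurfaces in
spheres. Under polynomial volume growth, the range \(S\leq1\) was settled by
Cao--Li~\cite{CaoLi2013}, after work of Le--\v{S}e\v{s}um~\cite{LeSesum2011}.
Above \(1\), Ding--Xin~\cite{DingXin2014} and Lei--Xu--Xu~\cite{LeiXuXu2020}
obtained gaps assuming \(S\geq1\), and Cheng--Wei~\cite{ChengWei2015} did so
assuming \(S\) constant. Zhao~\cite{Zhao2025} needed neither assumption for
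closed self-shrinkers of dimension at least two. In general, an upper bound
slightly above \(1\) also admits products over non-round Abresch--Langer
curves~\cite{AbreschLanger1986}. Li--Zhao~\cite{LiZhaoGap} have recently shown
that products over curves are the only further examples when
\(S\leq1+4/(23n+30)\).

This note concerns an earlier theorem of the same authors, in which the size of
the gap is spectral. Let \(W\) be the space of
\(f\in H^1_{\mathrm{loc}}(\Sigma)\) with \(f,|\nabla f|\in L^2(d\nu)\), and put
\[
  \lambda_\rho(\Sigma)=\inf\left\{
  \frac{\int_\Sigma|\nabla f|^2\,d\nu}{\int_\Sigma f^2\,d\nu}\;:\;
  f\in W\setminus\{0\},\ \int_\Sigma f\,d\nu=0\right\}.
\]

\begin{theorem}[Li--Zhao {\cite[Theorem~1.1]{LiZhao}}]\label{thm:main}
If a complete properly immersed self-shrinker \(X:\Sigma^n\to\R^{n+1}\) satisfies
\[
  \lambda_\rho(\Sigma)\geq\lambda>0
  \qquad\text{and}\qquad
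  S<1+\lambda\ \text{ on }\Sigma,
\]
then \(X(\Sigma)\) is a hyperplane through the origin or a generalized round
cylinder.
\end{theorem}

For embeddings the spectral hypothesis holds with \(\lambda=1/2\), and one
recovers the other two theorems of that paper.

\begin{theorem}[Li--Zhao {\cite[Theorems~1.2 and~1.3]{LiZhao}}]\label{thm:embedded}
The conclusion of Theorem~\ref{thm:main} holds for complete properly embedded
self-shrinkers with \(S<3/2\). When \(n=2\), it suffices that \(S\leq3/2\).
\end{theorem}

The proof in \cite{LiZhao}, the only earlier one we know, has three parts. A
test function made from regularized truncations of \(H\) shows that \(H\) keeps
its sign. The mean convex classification of
Huisken~\cite{Huisken1990,Huisken1993} and
Colding--Minicozzi~\cite{ColdingMinicozzi2012} is then quoted. Finally, the
Abresch--Langer products are excluded by means of the period bounds
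of~\cite{AbreschLanger1986} and a study of nodal intervals.

We make two changes. The first is to test the Poincar\'e inequality with
\(H-c|A|\), where the constant \(c\) makes the mean zero. This gives
\begin{equation}\label{eq:key}
  \int_\Sigma(1+\lambda-S)\bigl(H-c|A|\bigr)^2d\nu
  +c^2\int_\Sigma\bigl(|\nabla A|^2-|\nabla|A||^2\bigr)d\nu\leq0 .
\end{equation}
Both terms are nonnegative, so both vanish. Thus one inequality supplies the sign
of \(H\) and also replaces the analytic part of the mean convex classification.
The second change concerns a closed curve of turning number \(p\). Its curvature
\(k\), as a function of the turning angle, satisfies
\[
  (k-1)''+2(k-1)=\frac{(k-1)^2}{k}\qquad\text{on }\R/2\pi p\mathbb Z .
\]
Since \(\sqrt2\) is irrational, the operator on the left has an inverse of norm
at most \(p^2\). Hence \(k-1\) cannot be small unless it is zero. No information
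about the period of \(k\) is needed.

\begin{remark}
Several ingredients are not new. Testing a stability form with \(|A|\) goes back
to Simons~\cite{Simons1968}. Comparing \(|A|\) with \(H\) when \(H>0\) is already
known, and the splitting that follows, come from
\cite{Huisken1990,Huisken1993} and \cite[Section~10]{ColdingMinicozzi2012}. The
use of a mean-zero test function built from \(H\) comes from \cite{LiZhao}; for
constant \(S\), see also \cite{Zhao2025}. Lemma~\ref{lem:curve} below is the
conclusion of \cite[Lemma~2.6]{LiZhao}. From the proof given there we keep the
threshold \(2/(p^2+1)\), the comparison of the two amplitudes of \(k-1\), the
lowest Fourier mode as a test function, and the use of integrality. The estimate
by Parseval's identity is the usual nonresonance argument for periodic equations.
\end{remark}

Section~\ref{sec:prelim} contains the integration by parts and the estimate for
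curves. The theorems are proved in Section~\ref{sec:proof}, and
Section~\ref{sec:remarks} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

The following two results are needed only for Theorem~\ref{thm:embedded}.

\begin{theorem}[Ding--Xin~\cite{DingXin2013};
Brendle--Tsiamis~\cite{BrendleTsiamis2024}]\label{thm:gap}
Every complete properly embedded self-shrinker in \(\R^{n+1}\) has
\(\lambda_\rho\geq1/2\).
\end{theorem}

\begin{theorem}[Ding--Xin~\cite{DingXin2014};
Cheng--Ogata~\cite{ChengOgata2016}]\label{thm:constant}
If \(S\) is constant on a complete properly immersed self-shrinker in \(\R^3\),
then its value is \(0\) or \(1\).
\end{theorem}

We recall the standard identities. Differentiating \(X=X^T-HN\) gives
\(\nabla X^T=I-HA\) and the first formula below. The second follows by another
differentiation and the Codazzi equation:
\begin{equation}\label{eq:dH}
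  \nabla H=AX^T,\qquad \nabla^2H=\nabla_{X^T}A+A-HA^2 .
\end{equation}
Together with Simons' identity \(\Delta A=\nabla^2H+HA^2-SA\) and with
\(\Delta X=HN\), this yields
\begin{equation}\label{eq:L}
  \cL A=(1-S)A,\qquad \cL H=(1-S)H,\qquad \cL X=-X .
\end{equation}
When \(S\) is bounded, we define a symmetric bilinear form on \(W\) by
\[
  Q(f,g)=\int_\Sigma\bigl(\inner{\nabla f}{\nabla g}+(1-S)fg\bigr)d\nu .
\]

\begin{lemma}\label{lem:Q}
On a properly immersed self-shrinker with bounded \(S\), the functions \(1\),
\(H\) and \(|A|\) belong to \(W\). Moreover \(Q(H,f)=0\) for all \(f\in W\), and
\begin{equation}\label{eq:QA}
  Q(|A|,|A|)=-\int_\Sigma\bigl(|\nabla A|^2-|\nabla|A||^2\bigr)d\nu\leq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let \(\eta=\phi(|X|/R)\), where \(\phi\) is smooth, nonincreasing, equal to \(1\)
on \([0,1]\) and to \(0\) on \([2,\infty)\). Then \(|\nabla\eta|\leq C/R\), and
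\(\eta\) has compact support by properness. Since \(\frac12\cL|X|^2=n-|X|^2\),
\[
  \int_\Sigma\eta\,(|X|^2-n)\,d\nu
  =\int_\Sigma\inner{\nabla\eta}{X^T}d\nu\leq0 .
\]
As \(|X|^2-n\geq1\) outside a compact set, letting \(R\to\infty\) gives
\(\nu(\Sigma)<\infty\), a fact known from \cite{ChengZhou2013,DingXin2013}.

Pairing the equation for \(A\) in \eqref{eq:L} with \(\eta^2A\), we get
\[
  \int_\Sigma\eta^2|\nabla A|^2d\nu
  =\int_\Sigma\eta^2(S-1)S\,d\nu
  -2\int_\Sigma\eta\inner{\nabla_{\nabla\eta}A}{A}d\nu .
\]
The last term is at most
\(\frac12\int\eta^2|\nabla A|^2d\nu+2\int|\nabla\eta|^2S\,d\nu\), so
\(|\nabla A|\in L^2(d\nu)\). That term is therefore \(O(1/R)\), and
\(\int|\nabla A|^2d\nu=\int(S-1)S\,d\nu\). The function \(|A|\) is locally
Lipschitz, with \(|\nabla|A||\leq|\nabla A|\) almost everywhere. Hence
\(|A|\in W\) and \eqref{eq:QA} holds. Also \(H=\operatorname{tr}A\in W\), and
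pairing the equation for \(H\) with \(\eta f\) gives \(Q(H,f)=0\) as
\(R\to\infty\).
\end{proof}

\begin{lemma}\label{lem:curve}
Let \(X:\Gamma\to\R^2\) be a properly immersed self-shrinking curve whose
curvature \(k=H\) is positive, bounded and nonconstant. Then \(\Gamma\) is closed
and
\[
  \max_\Gamma k^2>1+\lambda_\rho(\Gamma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dH}, \(\nabla\log k=X^T\), so \(k\rho\) is a positive constant
\(C\). Since \(k\) is bounded, so is \(|X|\), and properness makes \(\Gamma\)
closed. We parametrize it by the turning angle \(\theta\in\R/2\pi p\mathbb Z\),
where \(d\theta=k\,ds\) and \(p\) is a positive integer. With primes denoting
\(d/d\theta\),
\[
  d\nu=Ck^{-2}d\theta,\qquad |\nabla u|^2=k^2(u')^2,\qquad \cL u=k^2u'' .
\]
The equation for \(H\) in \eqref{eq:L} becomes \(k''+k=1/k\). Put \(a=\min k\)
and \(b=\max k\).

\emph{Step 1: \(b-1\geq1/(p^2+1)\).}
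The quantity \((k')^2+k^2-2\log k\) is constant. Comparing its values at the
extrema of \(k\) and using the convexity of \(1/t\), we find
\[
  \frac{b^2-a^2}{2}=\int_a^b\frac{dt}{t}\geq\frac{2(b-a)}{a+b}.
\]
Thus \(a+b\geq2\). So \(v=k-1\) satisfies \(|v|\leq b-1\), as well as
\(v''+2v=v^2/k\). The operator \(d^2/d\theta^2+2\) multiplies \(e^{ij\theta/p}\),
\(j\in\mathbb Z\), by \((2p^2-j^2)/p^2\), and \(2p^2-j^2\) is a nonzero integer.
Parseval's identity in \(L^2(d\theta)\) therefore gives
\[
  \frac1{p^2}\|v\|\leq\|v''+2v\|=\Bigl\|\frac{v^2}{k}\Bigr\|
  \leq\frac{b-1}{a}\|v\| .
\]
As \(v\not\equiv0\), we obtain \(p^2(b-1)\geq a\geq1-(b-1)\), which is the claim.

\emph{Step 2: the spectral gap.}
Write \(\lambda_0=\lambda_\rho(\Gamma)\) and suppose that \(b^2\leq1+\lambda_0\).
We claim that \(\lambda_0\leq2/(p^2+1)\). For \(p=1\) this follows from
\(\cL X=-X\), which shows that \(1\) is an eigenvalue of \(-\cL\). For
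\(p\geq2\), choose a nonzero linear combination \(u\) of \(\cos(\theta/p)\) and
\(\sin(\theta/p)\) with \(\int u\,d\nu=0\). Then
\[
  \lambda_0\leq\frac{\int(u')^2\,d\theta}{\int u^2k^{-2}\,d\theta}
  \leq\frac{b^2}{p^2}\leq\frac{1+\lambda_0}{p^2},
  \qquad\text{so}\qquad
  \lambda_0\leq\frac1{p^2-1}\leq\frac2{p^2+1}.
\]
Now Step 1 gives \(b^2-1>2(b-1)\geq2/(p^2+1)\geq\lambda_0\), a contradiction.
\end{proof}

\section{Proof of the pinching theorems}\label{sec:proof}

The next lemma is where the test function \(H-c|A|\) enters.

\begin{lemma}\label{lem:parallel}
Assume the hypotheses of Theorem~\ref{thm:main}, and that \(A\not\equiv0\). Then,
for one of the two choices of \(N\), we have \(H>0\) and \(\nabla(A/H)=0\).
\end{lemma}

\begin{proof}
Let \(c=\int H\,d\nu\big/\int|A|\,d\nu\), and choose \(N\) so that \(c\geq0\).
The function \(f=H-c|A|\) lies in \(W\) and has mean zero. The Poincar\'e
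inequality and Lemma~\ref{lem:Q} give
\begin{equation}\label{eq:chain}
  0\leq\int_\Sigma(1+\lambda-S)f^2\,d\nu\leq Q(f,f)=c^2\,Q(|A|,|A|)\leq0 ,
\end{equation}
which is \eqref{eq:key}. Since \(S<1+\lambda\), it follows that \(H=c|A|\).

Suppose \(c=0\). Then \(H\equiv0\), and \eqref{eq:dH} gives
\(\nabla_{X^T}S=-2S\). The flow of \(-X^T\) preserves each compact set
\(\{|X|\leq r\}\). At a maximum point of \(S\) on such a set we therefore have
\(2S=-\nabla_{X^T}S\leq0\). Thus \(A\equiv0\), contrary to assumption.

Hence \(c>0\). Now \(H\) is a nonnegative nonzero solution of \(\cL H=(1-S)H\),
so \(H>0\) by the strong maximum principle. Finally, \(Q(|A|,|A|)=0\) by
\eqref{eq:chain}, so \eqref{eq:QA} yields
\[
  0=|\nabla A|^2-|\nabla|A||^2=S\,\bigl|\nabla(A/|A|)\bigr|^2 .
\]
Therefore \(A/H=c^{-1}A/|A|\) is parallel.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
If \(A\equiv0\), then \(X(\Sigma)\) is a hyperplane, and it contains the origin
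by \eqref{eq:shrinker}. Otherwise, by Lemma~\ref{lem:parallel}, \(H>0\) and
\(P=A/H\) is parallel, of some constant rank \(m\geq1\).

The distribution \(\ker A=\ker P\) is parallel. For a section \(Z\) of it,
\[
  \overline\nabla_YZ=\nabla_YZ+\inner{Y}{AZ}N=\nabla_YZ\in\ker A ,
\]
so \(\ker A\) is a fixed linear subspace \(V\subset\R^{n+1}\). The vectors of
\(V\) define complete commuting vector fields on \(\Sigma\), whose flows
translate \(X\). Consequently
\[
  \Sigma=M\times V,\qquad M=X^{-1}(V^\perp),\qquad X(x,w)=X(x)+w .
\]
Here \(M^m\) is a connected properly immersed self-shrinker in
\(V^\perp\cong\R^{m+1}\). It has the same \(H\) and \(S\) as \(\Sigma\), and its
shape operator is invertible.

Suppose that \(H\) is constant. On \(M\) we have \(AX^T=\nabla H=0\), hence
\(X=-HN\). Differentiation gives \(HA=I\), so \(H^2=m\). Thus \(X(M)\) is an open
and closed subset of \(\Sphere^m(\sqrt m)\), and \(X(\Sigma)\) is a generalized
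round cylinder.

Suppose that \(H\) is not constant. The Codazzi equation for \(A=HP\) reads
\[
  Y(H)\,PZ=Z(H)\,PY .
\]
Taking \(Y=\nabla H\) at a point where it is nonzero, we see that the image of
\(P\) is spanned by \(PY\). So \(m=1\), and Lemma~\ref{lem:curve} applies to
\(M\). Since \(\nu\) is a product of finite measures on \(M\) and \(V\), test
functions on \(M\) extend to \(\Sigma\) with the same Rayleigh quotient and with
mean zero. Hence
\[
  \max_\Sigma S>1+\lambda_\rho(M)\geq1+\lambda_\rho(\Sigma)\geq1+\lambda ,
\]
which contradicts the hypothesis.
\end{proof}

\begin{remark}\label{rem:endpoint}
Theorem~\ref{thm:main} remains true if \(S\leq1+\lambda\) and
\(S\not\equiv1+\lambda\). Indeed, the strict inequality was used only to deduce
\(f\equiv0\) from \eqref{eq:chain}. Under the weaker assumption, \eqref{eq:chain}
shows that \(f\) vanishes on the nonempty open set \(\{S<1+\lambda\}\), and that
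\(\int|\nabla f|^2d\nu=\lambda\int f^2d\nu\). So \(f\) minimizes
\(\int(|\nabla g|^2-\lambda g^2)\,d\nu\) among functions \(g\in W\) of mean zero,
whence \(\cL f=-\lambda f\). Unique continuation~\cite{Aronszajn1957} gives
\(f\equiv0\). The endpoint argument in \cite{LiZhao} rests on the same principle.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:embedded}}]
A properly embedded hypersurface of \(\R^{n+1}\) is two-sided, and
Theorem~\ref{thm:gap} lets us take \(\lambda=1/2\) in Theorem~\ref{thm:main}. If
\(n=2\) and \(S\leq3/2\), then \(S\not\equiv3/2\) by Theorem~\ref{thm:constant},
and Remark~\ref{rem:endpoint} applies.
\end{proof}

\section{Concluding remarks and a related problem}\label{sec:remarks}

The conclusion of Theorem~\ref{thm:main} has to refer to the image of \(X\). The
\(p\)-fold cover of \(\Sphere^1(1)\times\R^{n-1}\) has \(S\equiv1\) and
\(\lambda_\rho=1/p^2\), so it satisfies the hypotheses for every \(p\).

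By Remark~\ref{rem:endpoint}, only one case stands between Theorem~\ref{thm:main}
and its version with \(S\leq1+\lambda\).

\begin{problem}
Can a complete properly immersed self-shrinker satisfy
\(S\equiv1+\lambda_\rho(\Sigma)>1\)?
\end{problem}

This is a special case of the classification problem for self-shrinkers with
constant \(S\). The answer is negative for \(n=2\) by
Theorem~\ref{thm:constant}, and for \(n=3\) according to the recent preprints of
Fu--Yang~\cite{FuYang2026} and Guan--Zhao~\cite{GuanZhao2026}.

\end{document}
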